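\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hyp}{Hypotheses}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\size}{\operatorname{size}}

\begin{document}

\title{Counting the solutions of the Erd\H{o}s--Moser equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the equation $1^k+2^k+\cdots+(m-1)^k=m^k$ has $O(\log\log\log N)$ solutions with $m\le N$; the previous bound was $O(\log N)$. The result is effective, and it remains true when the right-hand side is multiplied by a fixed positive rational number.
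\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to bound the number of solutions of the equation
\begin{equation}\label{eq:EM}
1^k+2^k+\cdots+(m-1)^k=t\,m^k
\end{equation}
in integers $k\ge1$ and $m\ge2$, where $t$ is a fixed positive rational number.\footnote{A solution is determined by $m$, since $\sum_{j<m}(j/m)^k$ is a strictly decreasing function of $k$.} For $t=1$ this is the Erd\H{o}s--Moser equation. Erd\H{o}s conjectured around 1950 that $1+2=3$ is its only solution, but it is not even known that there are finitely many; see \cite[D7]{guy} and the survey \cite{moree:survey}. The case where $t$ is an integer was studied by Moree \cite{moree:type}, and the case where $1/t$ is an integer is the subject of a conjecture of Kellner \cite{kellner}. We will show that any two sufficiently large solutions $(k,m)$ and $(k',m')$ with $m<m'$ satisfy
\begin{equation*}
\log m'>(\log m)^{1+\delta},
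\end{equation*}
where $\delta>0$ is an absolute constant (Theorem~\ref{th:gap}). It follows that the number of solutions with $m\le N$ is $O(\log\log\log N)$ (Corollary~\ref{cor:count}).

Most of the work on the case $t=1$ is about the smallest non-trivial solution. Moser \cite{moser} proved in 1953, using congruences, that it has $m>10^{10^6}$, and Moree--te~Riele--Urbanowicz \cite{mru} showed in 1994 that $k$ is divisible by all the integers up to $200$. The link with the continued fraction of $\log 2$ goes back to Best--te~Riele \cite{best} in 1976. It was developed by Gallot--Moree--Zudilin \cite{gmz}, who proved that $2k/(2m-3)$ is a convergent of $\log2$ and deduced that $m>10^{10^9}$; their criterion was recently sharpened by Mehdi-Nezhad--Rahimi \cite{mr}. Much less is known about the number of solutions. Since the denominators of the convergents grow at least exponentially, there are $O(\log N)$ solutions with $m\le N$ \cite[Corollary~2]{gmz}. As far as we know, this bound had not been improved.

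Our proof starts from the asymptotic expansion of $k/m$ in powers of $1/m$ that appears in \cite[\S5.2]{gmz}. Its coefficients are polynomials in the transcendental number $c=\log(1+1/t)$. We first define this expansion as a formal series and find where each prime first occurs in its denominators (Section~\ref{sec:formal}). We then bound the remainder uniformly in the number of terms (Section~\ref{sec:one}). Two solutions provide four rational numbers $k/m$, $1/m$, $k'/m'$, $1/m'$ which, through the expansion, depend on only three parameters $c$, $1/m$, $1/m'$. If $m'$ is not too large compared to $m$, this forces a polynomial relation between the four numbers, and a second application of the same argument shows that $k'/m'$ and $1/m'$ are values of algebraic functions of $k/m$ and $1/m$ (Section~\ref{sec:two}). These two steps are variants of the method of Runge \cite{runge}; see also Bombieri--Pila \cite{bp} for the use of auxiliary polynomials in counting points on transcendental curves. Finally, by Eisenstein's theorem, few primes occur in the denominators of the expansion of an algebraic function, and this contradicts what was found in Section~\ref{sec:formal} (Section~\ref{sec:gap}). The two results that we quote are a transcendence measure for $c$ (Theorem~\ref{th:measure}) and a $p$-adic form of Eisenstein's theorem (Theorem~\ref{th:eisenstein}).

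We do not prove that the number of solutions is finite. The method compares two solutions, and it says nothing about a solution that is very far from all the others (see Remark~\ref{rk:limit}). Finiteness, and a fortiori the conjecture of Erd\H{o}s, remain open.

\section{Formal expansions}\label{sec:formal}

Throughout the article $t$ is a positive rational number, and we set
\begin{equation*}
\xi:=\frac{t}{t+1},\qquad c:=-\log\xi=\log\Bigl(1+\frac1t\Bigr),\qquad \tau:=t+\frac12 .
\end{equation*}
An exponent written $O(1)$ never depends on $t$.

\subsection{Sizes of polynomials}

Let $F$ be a Laurent polynomial with rational coefficients, in at most five variables, and let $d$ be the least common denominator of its coefficients. The \emph{size} of $F$, denoted $\size(F)$, is the smallest real number $s\ge2$ such that the exponents occurring in $F$ are at most $s$ in absolute value, and $d$ and the coefficients of $dF$ are at most $e^s$ in absolute value. This applies in particular to rational numbers. The \emph{length} of $F$ is the sum of the absolute values of its coefficients.

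\begin{lemma}\label{lem:size}
Let $n,s\ge2$, and assume that the polynomials, matrix entries and coefficients given below have size at most $s$. Then the following have size at most $(ns)^{O(1)}$:
\begin{enumerate}
\item the entries of a sum or a product of at most $n$ square matrices of order at most $n$, the determinant of such a matrix, and the result of substituting polynomials for the variables of a polynomial;
\item any divisor over $\Z$ of a non-zero polynomial with integer coefficients;
\item some non-zero integer solution of a system of fewer than $n$ homogeneous linear equations in $n$ unknowns with rational coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply by the product of all the denominators and use the fact that the length is subadditive and submultiplicative. Assertion (2) is Gelfond's inequality \cite[\S1.6]{bg}, and (3) follows from Cramer's rule.
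\end{proof}

\subsection{A twisted sum}

For a polynomial $f\in\Q[z]$, we define
\begin{equation*}
I(f):=\frac1t\sum_{i\ge1}\xi^i f(i).
\end{equation*}

\begin{lemma}\label{lem:I}
For all $n\ge0$ we have $I\bigl(\binom{z-1}{n}\bigr)=t^n$. In particular, if $f$ takes integer values on $\Z$, then $I(f)\in\Z[t]$.
\end{lemma}

\begin{proof}
We have $\sum_{i\ge1}\binom{i-1}{n}\xi^i=(\xi/(1-\xi))^{n+1}=t^{n+1}$, and an integer-valued polynomial is a linear combination with integer coefficients of the $\binom{z-1}{n}$.
\end{proof}

\begin{remark}
If $t$ is $p$-integral, the lemma says that $I$ is integration against a $p$-adic measure. With a root of unity in place of $\xi$, this is the one-dimensional case of the construction of Cassou-Nogu\`es \cite{cn}; see \cite[\S\S2--3]{roblot} for an account in terms of binomial polynomials.
\end{remark}

We apply $I$ to power series coefficient by coefficient, and we set
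\begin{equation}\label{eq:defPhi}
\Phi(U,X,W):=I\biggl(\exp\Bigl(-zU-X\sum_{n\ge2}\frac{z^nW^{n-1}}{n}\Bigr)\biggr)-1\ \in\ \Q[X][[U,W]].
\end{equation}
In all the series of this article, the variables $U$, $W$, $W'$ have degree $1$ for the purpose of truncation, and the variables $X$, $C$ have degree $0$. A subscript $T$, as in $\Phi_T$, denotes the sum of the terms of degree less than $T$. By Lemma~\ref{lem:I}, the values of $I(z^n)/(t+1)$ for $n=1,2,3,4$ are $1$, $2\tau$, $6\tau^2-\frac12$ and $24\tau^3-4\tau$. Hence
\begin{equation}\label{eq:Phi3}
\begin{split}
\frac{\Phi_3}{t+1}=-U-\tau XW+\tau U^2&+\bigl(3\tau^2-\tfrac14\bigr)UXW\\
&+\bigl(3\tau^3-\tfrac{\tau}{2}\bigr)X^2W^2-\bigl(2\tau^2-\tfrac16\bigr)XW^2 .
\end{split}
\end{equation}

\subsection{Two power series}

We will see in the next section that \eqref{eq:EM} is asymptotically the equation $\Phi(k/m-c,\,k/m,\,1/m)=0$. We need to solve it both for $c$ and for $k/m$.

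\begin{proposition}\label{prop:series}
There exist unique power series
\begin{equation*}
\Psi(X,W)=\sum_{j\ge1}\psi_j(X)W^j\quad\text{and}\quad\Theta(C,W)=\sum_{j\ge1}\theta_j(C)W^j,
\end{equation*}
with $\psi_j\in\Q[X]$ and $\theta_j\in\Q[C]$, such that $\Phi(\Psi,X,W)=0$ and $\Phi(\Theta,C+\Theta,W)=0$. The polynomials $\psi_j$ and $\theta_j$ have degree at most $j$, and
\begin{equation}\label{eq:theta}
\theta_1(C)=-\tau C,\qquad \theta_2(C)=\tau t(t+1)\,C^2-\bigl(\tau^2-\tfrac16\bigr)C.
\end{equation}
For all $T\ge1$, the polynomials $\Phi_T$, $\Psi_T$ and $\Theta_T$ have size at most $(T\size(t))^{O(1)}$.
\end{proposition}

\begin{proof}
The bound for $\Phi_T$ follows from \eqref{eq:defPhi} and Lemmas~\ref{lem:size} and \ref{lem:I}, since the coordinates of $z^n$ in the basis $\binom{z-1}{j}$ are integers of absolute value at most $2^n(n+1)^n$.

Let $\Xi:=U+\Phi/(t+1)$. Every monomial $U^aX^dW^b$ of $\Xi$ satisfies $a+2b\ge2$ by \eqref{eq:Phi3}, and $d\le b$ by \eqref{eq:defPhi}. The equation for $\Psi$ reads
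\begin{equation}\label{eq:fixed}
\Psi=\Xi(\Psi,X,W).
\end{equation}
The coefficient of $W^j$ on the right involves only $\psi_1,\dots,\psi_{j-1}$ and $\Xi_{j+1}$. Thus $\Psi$ exists and is unique, and $\Psi_T$ does not change if we replace $\Xi$ by $\Xi_T$. By the Lagrange inversion formula, the solution of $U=s\,\Xi_T(U,X,W)$ in power series in $s$ is
\begin{equation*}
\sum_{n\ge1}\frac{s^n}{n}\,[U^{n-1}]\,\Xi_T(U,X,W)^n,
\end{equation*}
where $[U^{n-1}]$ denotes the coefficient of $U^{n-1}$. The $n$-th term has order at least $(n+1)/2$ in $W$. We can therefore take $s=1$, and only the terms with $n<2T$ contribute to $\Psi_T$. This gives the bounds on the degree of $\psi_j$ and on the size of $\Psi_T$.

The monomials of $\Xi(U,C+U,W)$ satisfy the same two inequalities, with $C$ in place of $X$, so the same proof applies to $\Theta$. Finally, \eqref{eq:Phi3} gives $\psi_1=-\tau X$ and $\psi_2=(\tau^3-\frac\tau4)X^2-(2\tau^2-\frac16)X$. Since $\Theta=\Psi(C+\Theta,W)$, we get \eqref{eq:theta}.
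\end{proof}

\subsection{Denominators}

Denote by $\Z_{(p)}$ the ring of $p$-integral rational numbers. The next result shows that almost every prime $p$ occurs in the denominators of $\Psi$, and that it does so for the first time in degree $p-1$.

\begin{proposition}\label{prop:denom}
Let $p$ be an odd prime such that $t$ and $t+1$ are units of $\Z_{(p)}$. Then
\begin{equation*}
\Psi_p(X,W)+\frac{XW^{p-1}}{p}\ \in\ \Z_{(p)}[X,W].
\end{equation*}
\end{proposition}

\begin{proof}
To compute $\Phi_p$ we only need the terms with $n\le p$ in the sum in \eqref{eq:defPhi}, and the powers of exponent less than $p$ in the exponential series. The only denominator divisible by $p$ is thus that of the term $-Xz^pW^{p-1}/p$. This term has degree $p-1$, so it contributes only through the first power. Since $(z^p-z)/p$ is integer-valued, Lemma~\ref{lem:I} gives $I(z^p)\equiv I(z)=t+1\pmod p$. Therefore
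\begin{equation*}
\Xi_p+\frac{XW^{p-1}}{p}\ \in\ \Z_{(p)}[U,X,W].
\end{equation*}
Comparing coefficients in \eqref{eq:fixed}, we find by induction that $\psi_1,\dots,\psi_{p-2}$ lie in $\Z_{(p)}[X]$, and then that $\psi_{p-1}+X/p$ does too.
\end{proof}

\begin{remark}
For $t=1$ we have $\psi_2=3X^2-\frac{13}{3}X$, which illustrates the case $p=3$, and $\theta_2=3C^2-\frac{25}{12}C$, in agreement with \cite[Theorem~1]{gmz}.
\end{remark}

\section{Properties of a large solution}\label{sec:one}

For a solution $(k,m)$ of \eqref{eq:EM} we write
\begin{equation*}
x:=\frac km\qquad\text{and}\qquad w:=\frac1m .
\end{equation*}

\subsection{The remainder term}

\begin{lemma}\label{lem:remainder}
There is a constant $A$, depending only on $t$, such that for every solution and every $T\ge1$ we have
\begin{equation*}
0\le c-x\le Aw\qquad\text{and}\qquad|\Phi_T(x-c,x,w)|\le(AT)^{2T}w^T .
\end{equation*}
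\end{lemma}

\begin{proof}
Let $a_i:=(1-iw)^k$ for $1\le i<m$ and $a_i:=0$ for $i\ge m$. Equation \eqref{eq:EM} says that $\sum_{i\ge1}a_i=t$. Since $a_i\le e^{-ix}$, we get $t\le1/(e^x-1)$, that is, $x\le c$. On the other hand $(t+1)m^k=\sum_{j\le m}j^k\ge m^{k+1}/(k+1)$, and so $x\ge b:=1/(2t+2)$. For $i<m$ we have
\begin{equation*}
a_i=e^{-ix-xL_i(w)}\qquad\text{where}\qquad L_i(y):=\sum_{n\ge2}\frac{i^ny^{n-1}}{n},
\end{equation*}
and $|L_i(y)|\le i^2|y|$ for any complex number $y$ with $i|y|\le\frac12$. Treating the cases $iw\le\frac12$ and $iw>\frac12$ separately, we find that $e^{-ix}-a_i\le(c+2)\,i^2w\,e^{-ib}$ for all $i\ge1$. Summing over $i$ gives
\begin{equation*}
\frac1{e^x-1}-\frac1{e^c-1}\le(c+2)\,w\sum_{i\ge1}i^2e^{-ib}.
\end{equation*}
The left-hand side is at least $t(t+1)(c-x)$ by convexity, which proves the first assertion.

For the second, let $u:=x-c$ and $\epsilon:=\max(|u|,w)$. Fix $i\ge1$ and set $\rho:=2i^2\epsilon$. The function
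\begin{equation*}
h_i(s):=\exp\bigl(-isu-xL_i(sw)\bigr)=\sum_{j\ge0}h_{i,j}s^j
\end{equation*}
is holomorphic and bounded by $M:=e^{(1+c)/2}$ on the disc $|s|\le1/\rho$. Hence $|h_{i,j}|\le M\rho^j$. We claim that
\begin{equation}\label{eq:term}
\Bigl|a_i-\xi^i\sum_{j<T}h_{i,j}\Bigr|\le3M(2\rho)^Te^{-ib}.
\end{equation}
Note that $\xi=e^{-c}\le e^{-b}$. If $\rho\le\frac12$, then $i<m$ and $a_i=\xi^ih_i(1)$, so the left-hand side is at most $2M\rho^T\xi^i$. If $\rho>\frac12$, then $a_i\le(2\rho)^Te^{-ib}$ and $\sum_{j<T}\rho^j\le2(2\rho)^T$. This proves \eqref{eq:term}. Now by \eqref{eq:defPhi} we have
\begin{equation*}
\sum_{i\ge1}\xi^i\sum_{j<T}h_{i,j}=t+t\,\Phi_T(u,x,w).
\end{equation*}
We sum \eqref{eq:term} over $i$ and use the inequality $i^{2T}\le(2T)!\,(2/b)^{2T}e^{ib/2}$. Since $\epsilon/w$ is bounded by the first assertion, the result follows after increasing $A$.
\end{proof}

\subsection{Expansions of large order}

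We will use the following transcendence measure. It is due to Cijsouw \cite{cijsouw}; the statement below is a weak form of \cite[Theorem~6]{nw}.

\begin{theorem}[Cijsouw, Nesterenko--Waldschmidt]\label{th:measure}
There is an effective constant $\gamma$, depending only on $t$, such that
\begin{equation*}
\log|f(c)|\ge-\gamma\,d^2(\log L+d\log d)
\end{equation*}
for every non-zero $f\in\Z[X]$ of degree at most $d$ and length at most $L$, where $d\ge1$ and $L\ge3$.
\end{theorem}

From now on $\Lambda\ge2$ is an integer. We say that a Laurent polynomial, or a rational number, is \emph{moderate} if its size is at most $\Lambda^{O(1)}$. For real numbers $a$ and $b$ we write
\begin{equation*}
a\lesssim b\qquad\text{if}\qquad|a|\le\exp\bigl(\Lambda^{O(1)}\bigr)\,b .
\end{equation*}
In each statement, the exponents $O(1)$ in the conclusion depend on those in the assumptions and on nothing else. Until the end of the proof of Proposition~\ref{prop:contradiction} we make the following assumptions.

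\begin{hyp}\
\begin{enumerate}
\item[(H1)] $\Lambda$ is larger than $\size(t)$, $c$, $A$ and $\gamma$;
\item[(H2)] $(k,m)$ is a solution of \eqref{eq:EM} with $\log m\ge\Lambda^B$.
\end{enumerate}
\end{hyp}

Here $B$ is an absolute constant, chosen as follows. Only finitely many exponents $O(1)$ occur in the whole argument. By (H1) they do not depend on $t$, and they do not depend on $B$ or on the solution. We take for $B$ the largest of them plus $1$. Hypothesis (H2) is then used only through the implication
\begin{equation}\label{eq:small}
a\lesssim w\quad\Longrightarrow\quad|a|<\tfrac12 .
\end{equation}
In particular, $1\lesssim w$ is impossible. We will use Lemma~\ref{lem:size} freely, as well as the fact that the value of a moderate polynomial at a point with coordinates $\lesssim1$ is $\lesssim1$.

\begin{proposition}\label{prop:expansion}
For $2\le T\le\Lambda^{O(1)}$ we have
\begin{equation*}
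x-c-\Psi_T(x,w)\lesssim w^T\qquad\text{and}\qquad x-c-\Theta_T(c,w)\lesssim w^T .
\end{equation*}
\end{proposition}

\begin{proof}
The polynomials $\Phi_T$, $\Psi_T$ and $\Theta_T$ are moderate by Proposition~\ref{prop:series}. Let $u:=x-c$, $v:=\Psi_T(x,w)$ and $f(U):=\Phi_T(U,x,w)$. We have $f(u)\lesssim w^T$ by Lemma~\ref{lem:remainder}. We also have $f(v)\lesssim w^T$, because $\Phi_T(\Psi_T,X,W)$ is a moderate polynomial divisible by $W^T$. Since $u\lesssim w$ and $v\lesssim w$, it follows from \eqref{eq:Phi3} that $f'+(t+1)\lesssim w$ between $u$ and $v$. Thus $|f'|\ge\frac12$ on this interval by \eqref{eq:small}, and $u-v\lesssim w^T$. The second estimate is obtained in the same way with $v:=\Theta_T(c,w)$ and $f(U):=\Phi_T(U,c+U,w)$.
\end{proof}

\subsection{Values of polynomials}

We write $\ord$ for the order of vanishing in $W$.

\begin{lemma}\label{lem:value}
Let $F\in\Q[X,W]$ be non-zero and moderate, and let $a:=\ord F$. Then
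\begin{equation*}
F(x,w)\lesssim w^a\qquad\text{and}\qquad w^a\lesssim|F(x,w)| .
\end{equation*}
In particular, $F(x,w)\ne0$.
\end{lemma}

\begin{proof}
Let $f\in\Q[X]$ be the coefficient of $W^a$ in $F$. Since $x-c\lesssim w$, we have $w^{-a}F(x,w)-f(c)\lesssim w$. We have $f(c)\lesssim1$, and $1\lesssim|f(c)|$ by Theorem~\ref{th:measure}. By \eqref{eq:small}, the ratio $w^{-a}F(x,w)/f(c)$ therefore lies between $\frac12$ and $\frac32$.
\end{proof}

We also need to know that $\Theta$ is not too close to an algebraic series. We deduce this from the existence of the solution $(k,m)$.

\begin{lemma}\label{lem:order}
Let $F\in\Z[C,X,W]$ be non-zero and moderate. Then
\begin{equation*}
\ord F\bigl(C,\,C+\Theta(C,W),\,W\bigr)\le\Lambda^{O(1)} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $s\le\Lambda^{O(1)}$ be a positive integer that bounds the total degree of $F$ and the logarithm of its length. By \eqref{eq:small} we have $s\le m$ and $k\le cm\le m^2$. The polynomial $f(C):=m^sF(C,x,w)$ has integer coefficients, degree at most $s$ and length at most $m^{3s}$, and it is non-zero by Lemma~\ref{lem:value}. Theorem~\ref{th:measure} gives $\log|f(c)|\ge-4\gamma s^3\log m$, and thus
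\begin{equation*}
|F(c,x,w)|\ge w^{T-1}\qquad\text{with}\qquad T:=5\Lambda s^3+1 .
\end{equation*}
Assume that the series in the statement is divisible by $W^T$. Then so is the moderate polynomial $F(C,C+\Theta_T,W)$, and Proposition~\ref{prop:expansion} gives $F(c,x,w)\lesssim w^T$. Hence $1\lesssim w$, which is impossible.
\end{proof}

\section{Algebraic relations between two solutions}\label{sec:two}

We now add a third hypothesis, from which we will eventually derive a contradiction.
\begin{enumerate}
\item[(H3)] $(k',m')$ is a solution of \eqref{eq:EM} with $m<m'\le m^{\Lambda}$.
\end{enumerate}
We set $x':=k'/m'$, $w':=1/m'$ and $Q:=(x,w,x',w')$. Note that $w'<w$, and that the results of Section~\ref{sec:one} apply to $(k',m')$ as well.

\subsection{Substitution of the expansions}

For $P\in\Q[X,W,X',W']$, we define
\begin{equation*}
P^*:=P\bigl(C+\Theta(C,W),\,W,\,C+\Theta(C,W'),\,W'\bigr)\ \in\ \Q[C][[W,W']].
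\end{equation*}

\begin{lemma}\label{lem:subst}
Let $P\in\Z[X,W,X',W']$ be moderate and let $2\le T\le\Lambda^{O(1)}$.
\begin{enumerate}
\item The polynomial $P^*_T$ is moderate, and $P(Q)-P^*_T(c,w,w')\lesssim w^T$.
\item If $P$ has total degree at most $D$, if $T=3\Lambda D$, and if $P(Q)\lesssim w^T$, then $P(Q)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:expansion}, replacing $x$ by $c+\Theta_T(c,w)$ and $x'$ by $c+\Theta_T(c,w')$ changes $P(Q)$ by an amount $\lesssim w^T$. The number obtained is the value at $(c,w,w')$ of a moderate polynomial whose truncation is $P^*_T$. This proves (1). For (2), the number $(mm')^DP(Q)$ is an integer, and $(mm')^D\le m^{2\Lambda D}\le m^{T-1}$ by (H3). This integer is therefore $\lesssim w$, so it is zero by \eqref{eq:small}.
\end{proof}

For integers $0\le D\le T$, let $V(D,T)$ be the $\Q$-vector space spanned by the monomials $C^aW^iW'^j$ with $i+j<T$ and $a\le D+i+j$. We have
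\begin{equation}\label{eq:dim}
\dim V(D,T)=\sum_{n=0}^{T-1}(n+1)(D+n+1)\le2T^3 .
\end{equation}
Since $\deg\theta_j\le j$, we have $P^*_T\in V(D,T)$ whenever $P$ has total degree at most $D$.

\subsection{A relation in four variables}

\begin{proposition}\label{prop:four}
There exists a moderate polynomial $P_0\in\Z[X,W,X',W']$, not divisible by $W'$, such that $P_0(Q)=0$.
\end{proposition}

\begin{proof}
Let $D:=1296\Lambda^3$ and $T:=3\Lambda D$. The polynomials $P$ of total degree at most $D$ in four variables form a space of dimension greater than $D^4/24=2T^3$. By \eqref{eq:dim}, the condition $P^*_T=0$ amounts to at most $2T^3$ linear equations with moderate coefficients. It is therefore satisfied by a non-zero moderate polynomial $P$ with integer coefficients, and $P(Q)=0$ by Lemma~\ref{lem:subst}. We obtain $P_0$ by dividing $P$ by the largest possible power of $W'$.
\end{proof}

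\subsection{Relations in three variables}

The relation $P_0$ removes one parameter, and so we can repeat the construction with one variable fewer.

\begin{proposition}\label{prop:three}
There exist moderate irreducible polynomials $P_1,P_2\in\Z[X,W,Y]$, of positive degree in $Y$, such that
\begin{equation*}
P_1(x,w,x')=0\qquad\text{and}\qquad P_2(x,w,w')=0 .
\end{equation*}
\end{proposition}

\begin{proof}
Let $G:=P_0^*$. We have $G(C,W,0)=P_0(C+\Theta(C,W),W,C,0)$, and the polynomial $P_0(X,W,C,0)$ is non-zero. By Lemma~\ref{lem:order} there is a positive integer $E\le\Lambda^{O(1)}$ such that $G$ has a non-zero term of degree at most $E$ in $(W,W')$. Increasing $E$ if necessary, we can assume that $P_0$ has total degree at most $E$.

Let $D:=162E\Lambda^2$ and $T:=3\Lambda D$. The map $H\mapsto(GH)_T$ sends $V(D-E,T-E)$ into $V(D,T)$. It is injective, because for $H\ne0$ the product of the lowest homogeneous parts of $G$ and $H$ is non-zero and has degree less than $T$. By \eqref{eq:dim},
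\begin{equation*}
\dim V(D,T)-\dim V(D-E,T-E)\le ET^2+2ET^2=\frac{D^3}{6}.
\end{equation*}
Now let $Y$ stand for one of the variables $X'$ and $W'$. The polynomials $P\in\Q[X,W,Y]$ of total degree at most $D$ form a space of dimension greater than $D^3/6$. Hence the linear system
\begin{equation}\label{eq:system}
P^*_T=(GH)_T,\qquad H\in V(D-E,T-E),
\end{equation}
whose unknowns are the coefficients of $P$ and $H$, has more unknowns than equations. Its coefficients are moderate, so it has a non-zero solution $(P,H)$ consisting of moderate polynomials with integer coefficients. By injectivity, $P\ne0$.

Since $P_0(Q)=0$, Lemma~\ref{lem:subst}(1) gives $G_T(c,w,w')\lesssim w^T$. The difference $G_TH-(GH)_T$ is a moderate polynomial with no term of degree less than $T$ in $(W,W')$. Thus $P^*_T(c,w,w')\lesssim w^T$ by \eqref{eq:system}, and $P(Q)=0$ by Lemma~\ref{lem:subst}. Some irreducible factor of $P$ vanishes at $Q$. This factor is moderate, and it has positive degree in $Y$ by Lemma~\ref{lem:value}.
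\end{proof}

\section{Gaps between solutions}\label{sec:gap}

We keep the hypotheses (H1), (H2) and (H3), and the polynomials $P_1$ and $P_2$ of Proposition~\ref{prop:three}. Let $n_1$ and $n_2$ be their degrees in $Y$.

\subsection{From numbers to Puiseux series}

Let $K$ be an algebraic closure of $\Q(X)$ and let $\mathcal{K}$ be the field of Puiseux series in $W$ over $K$. It is algebraically closed, and $\ord$ extends to it. The next lemma replaces the numbers $x'$ and $w'$ by elements of $\mathcal{K}$ that satisfy the same estimates.

\begin{lemma}\label{lem:transfer}
Let $g_0,\dots,g_3\in\Q[X,W,W^{-1},X',W']$ be moderate, with $g_j(Q)\lesssim1$ for all $j$. Then there exist $\eta,\zeta\in\mathcal{K}$ such that
\begin{equation*}
P_1(X,W,\eta)=P_2(X,W,\zeta)=0\qquad\text{and}\qquad\ord g_j(X,W,\eta,\zeta)\ge0\quad\text{for all } j .
\end{equation*}
\end{lemma}

\begin{proof}
There are $n:=n_1n_2$ pairs of roots $(\eta,\zeta)$. Assume that, for each pair, the minimum $e$ of the four orders is negative. The coefficient of $W^e$ in $\sum_js^jg_j(X,W,\eta,\zeta)$ is a non-zero polynomial in $s$ of degree at most $3$. Hence we can choose an integer $s$ with $0\le s\le3n$ so that $g:=\sum_js^jg_j$ satisfies $\ord g(X,W,\eta,\zeta)<0$ for every pair. Note that $g$ is moderate and that $g(Q)\lesssim1$.

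For $i=1,2$, let $\ell_i\in\Z[X,W]$ be the leading coefficient of $P_i$ in $Y$ and let $A_i$ be the companion matrix of $P_i/\ell_i$. The eigenvalues of $g(X,W,A_1\otimes1,1\otimes A_2)$ are the $n$ series $g(X,W,\eta,\zeta)$. We multiply the characteristic polynomial of this matrix by a power of $W\ell_1\ell_2$, of exponent at most $\Lambda^{O(1)}$, to obtain a polynomial
\begin{equation*}
\sum_{i=0}^na_i(X,W)Z^i
\end{equation*}
whose coefficients are moderate elements of $\Q[X,W]$. All its roots have negative order. Therefore $a_0\ne0$, and $\ord a_i\ge\ord a_0+1$ for $i\ge1$, since $\pm a_i/a_0$ is an elementary symmetric function of the inverses of the roots.

By Lemma~\ref{lem:value}, $\ell_1$ and $\ell_2$ do not vanish at $(x,w)$, so we can specialize the matrices at this point. Then $x'$ is an eigenvalue of $A_1$ and $w'$ is an eigenvalue of $A_2$. Hence $\sum_ia_i(x,w)\,g(Q)^i=0$, and Lemma~\ref{lem:value} gives
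\begin{equation*}
w^{\ord a_0}\lesssim|a_0(x,w)|\lesssim w^{\ord a_0+1},
\end{equation*}
which is impossible.
\end{proof}

\subsection{The ratio of the two solutions}

So far we have not used the fact that the two solutions are distinct. We now express it in a form to which Lemma~\ref{lem:transfer} applies.

\begin{lemma}\label{lem:ratio}
There exists a moderate Laurent polynomial $g_3$, with $g_3(Q)\lesssim1$, of one of the following two forms:
\begin{enumerate}
\item[(I)] $g_3=W^{-1}(W'/W)^d$, where $d$ is a positive integer;
\item[(II)] $g_3=W^{-1}\bigl(\theta_2(X)\bigl(1-(W'/W)^2\bigr)-\nu\,W'/W\bigr)$, where $\nu$ is a non-zero moderate rational number.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=w'/w$, so that $0<r<1$. Write $P_2(X,W,WY)=\sum_ib_i(X,W)Y^i$. The sum $\sum_ib_i(x,w)r^i$ is zero, and its terms are not all zero by Lemma~\ref{lem:value}. In absolute value, its largest term is thus at most $n_2$ times the second largest. Applying Lemma~\ref{lem:value} to these two terms, we find integers $d$ and $e$, with $1\le d\le n_2$, such that
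\begin{equation*}
r^d\lesssim w^e\qquad\text{and}\qquad w^e\lesssim r^d .
\end{equation*}
If $e\ge1$, we are in case (I).

Assume now that $e\le0$. Then $1/r\lesssim1$. Proposition~\ref{prop:expansion} with $T=3$ and \eqref{eq:theta} give
\begin{equation}\label{eq:three}
k-c(m-\tau)-\theta_2(c)w\lesssim w^2,\qquad k'-c(m'-\tau)-\theta_2(c)w'\lesssim w'^2 .
\end{equation}
Let $\nu:=k(m'-\tau)-k'(m-\tau)$. It follows from \eqref{eq:three} that
\begin{equation}\label{eq:nu}
\nu-\theta_2(c)\Bigl(\frac1r-r\Bigr)\lesssim w .
\end{equation}
In particular $\nu\lesssim1$. The denominator of $\nu$ divides that of $\tau$, so $\nu$ is moderate. Multiplying \eqref{eq:nu} by $r$ and replacing $c$ by $x$, we see that the polynomial in (II) satisfies $g_3(Q)\lesssim1$.

It remains to prove that $\nu\ne0$. We have $1\lesssim|\theta_2(c)|$ by Theorem~\ref{th:measure}. If $\nu=0$, then \eqref{eq:nu} gives $m'-m=m(1/r-1)\lesssim1$. By \eqref{eq:three}, the non-zero polynomial $f(X):=(k'-k)-(m'-m)X$ satisfies $f(c)\lesssim w$. Hence $k'-k\lesssim1$ as well, and $f$ is moderate. Then $1\lesssim|f(c)|$ by Theorem~\ref{th:measure}, a contradiction.
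\end{proof}

\subsection{Eisenstein's theorem}

For a prime $p$, let $\Cp$ be the completion of an algebraic closure of $\Q_p$, and let $\mathcal{O}_p$ be its ring of integers.

\begin{theorem}[Dwork--Robba, Schmidt]\label{th:eisenstein}
Let $P\in\Cp[W,Y]$ have degree $n$ in $Y$, with $1\le n<p$, and let $R\in\Cp[W]$ be the resultant of $P$ and $\partial P/\partial Y$ with respect to $Y$. Assume that $R\ne0$, and that all the non-zero coefficients of $P$ and of $R$ are units of $\mathcal{O}_p$. Then every Puiseux series $\eta$ over $\Cp$ such that $P(W,\eta)=0$ has its coefficients in $\mathcal{O}_p$.
\end{theorem}

\begin{proof}
The result comes from \cite{dr,schmidt}. In this form it is a special case of the local Eisenstein theorem for ramified series in \cite[Section~5]{bb}. The normalization required there multiplies $P$ by a unit, and with the notation of that paper we have $|P|=|R_P/\gamma|=c(p,n)=1$.
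\end{proof}

\subsection{The gap principle}

\begin{proposition}\label{prop:contradiction}
Hypotheses \textup{(H1)}, \textup{(H2)} and \textup{(H3)} cannot hold together.
\end{proposition}

\begin{proof}
Assume that they do, and let $g_3$ be given by Lemma~\ref{lem:ratio}. We first choose a prime. For $i=1,2$, let $R_i\in\Z[X,W]$ be the resultant of $P_i$ and $\partial P_i/\partial Y$ with respect to $Y$. It is moderate, and it is non-zero because $P_i$ is irreducible. Let $M$ be the absolute value of the product of the following integers: $6\,n_1!\,n_2!$, the non-zero coefficients of $P_1$, $P_2$, $R_1$ and $R_2$, and the numerators and denominators of $t$, $t+1$, $\tau$ and, in case (II), $\nu$. We have $\log M\le\Lambda^{O(1)}$. By Chebyshev's estimate there is a prime $p\le\Lambda^{O(1)}$ that does not divide $M$.

Next, we define
\begin{equation*}
g_0:=\frac{W'}{W},\qquad g_1:=\frac{X'-X}{W},\qquad
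g_2:=\frac{\bigl(X-\Psi_p(X,W)\bigr)-\bigl(X'-\Psi_p(X',W')\bigr)}{W^p}.
\end{equation*}
These Laurent polynomials are moderate. We have $g_0(Q)<1$, and $g_1(Q)\lesssim1$ by Lemma~\ref{lem:remainder}. By Proposition~\ref{prop:expansion}, both $x-\Psi_p(x,w)$ and $x'-\Psi_p(x',w')$ differ from $c$ by an amount $\lesssim w^p$, and so $g_2(Q)\lesssim1$. Let $\eta$ and $\zeta$ be the series provided by Lemma~\ref{lem:transfer}. The conditions coming from $g_1$ and $g_0$ show that
\begin{equation}\label{eq:leading}
\ord(\eta-X)>0\qquad\text{and}\qquad\ord(\zeta-\lambda W)>1
\end{equation}
for some $\lambda\in K$. The condition coming from $g_3$ then gives
\begin{equation}\label{eq:lambda}
\lambda=0\quad\text{in case (I)},\qquad\theta_2(X)(1-\lambda^2)=\nu\lambda\quad\text{in case (II)}.
\end{equation}

We now embed $K$ into $\Cp$. Let $\alpha\in\mathcal{O}_p$ be transcendental over $\Q$, and such that the degree over $\F_p$ of its residue class $\bar\alpha$ is larger than $2$ and larger than the degrees in $X$ of $P_1$, $P_2$, $R_1$ and $R_2$. Such an element exists, since the residue field of $\mathcal{O}_p$ is algebraically closed and each residue class is uncountable. We extend the map $X\mapsto\alpha$ to an embedding of $K$ into $\Cp$, and we identify $K$ with its image. Consider $P_i$ and $R_i$ as polynomials in $W$ and $Y$. Each of their non-zero coefficients is an element of $\Z[X]$ that is non-zero modulo $p$ and has degree smaller than that of $\bar\alpha$, so its value at $\alpha$ is a unit. Since $p>\max(n_1,n_2)$, Theorem~\ref{th:eisenstein} shows that $\eta$ and $\zeta$ have their coefficients in $\mathcal{O}_p$.

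The condition coming from $g_2$ implies that the coefficient of $W^{p-1}$ in
\begin{equation*}
\bigl(\alpha-\Psi_p(\alpha,W)\bigr)-\bigl(\eta-\Psi_p(\eta,\zeta)\bigr)
\end{equation*}
is zero. By Proposition~\ref{prop:denom}, this series is the sum of $(\alpha W^{p-1}-\eta\,\zeta^{p-1})/p$ and a series with coefficients in $\mathcal{O}_p$. Using \eqref{eq:leading}, we obtain
\begin{equation*}
\frac{\alpha\,(1-\lambda^{p-1})}{p}\in\mathcal{O}_p .
\end{equation*}
Since $\alpha$ is a unit, the residue class $\bar\lambda$ satisfies $\bar\lambda^{p-1}=1$, that is, $\bar\lambda\in\F_p^\times$. In case (I), this contradicts \eqref{eq:lambda}. In case (II), the reduction of $\nu\lambda$ is a non-zero element of $\F_p$, so \eqref{eq:lambda} shows that $\bar\lambda^2\ne1$ and that $\theta_2(\bar\alpha)\in\F_p$. But by \eqref{eq:theta} and the choice of $p$, the polynomial $\theta_2$ is $p$-integral and has degree $2$ modulo $p$. Thus $\bar\alpha$ has degree at most $2$ over $\F_p$, which is again a contradiction.
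\end{proof}

We now drop the hypotheses and state our results.

\begin{theorem}\label{th:gap}
There is an absolute constant $\delta>0$ with the following property. For every positive rational number $t$ there exists $m_0(t)$ such that, if $(k,m)$ and $(k',m')$ are solutions of \eqref{eq:EM} with $m_0(t)\le m<m'$, then
\begin{equation*}
\log m'>(\log m)^{1+\delta}.
\end{equation*}
Both $\delta$ and $m_0(t)$ can be computed effectively.
\end{theorem}

\begin{proof}
Let $\delta:=1/(2B)$ and $\Lambda:=\lceil(\log m)^\delta\rceil$. If $m$ is large enough in terms of $t$, then (H1) holds and $\Lambda\le(\log m)^{2\delta}$, which is (H2). By Proposition~\ref{prop:contradiction}, hypothesis (H3) fails, and so $\log m'>\Lambda\log m\ge(\log m)^{1+\delta}$. All the constants that we have used are effective.
\end{proof}

\begin{corollary}\label{cor:count}
For every positive rational number $t$ and all $N\ge100$, the number of solutions of \eqref{eq:EM} with $m\le N$ is at most
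\begin{equation*}
\frac{\log\log\log N}{\log(1+\delta)}+O_t(1).
\end{equation*}
In particular, the Erd\H{o}s--Moser equation has $O(\log\log\log N)$ solutions with $m\le N$.
\end{corollary}

\begin{proof}
Let $m_1<\cdots<m_n\le N$ be the values of $m$ among the solutions with $m\ge\max(m_0(t),16)$. We have $\log\log m_1\ge1$, and $\log\log m_{j+1}>(1+\delta)\log\log m_j$ by the theorem. Hence $(1+\delta)^{n-1}\le\log\log N$. There are at most $\max(m_0(t),16)$ other solutions.
\end{proof}

\begin{remark}\label{rk:limit}
The proof rests on Lemma~\ref{lem:value}, which cannot hold for polynomials of size about $\log m$, as the example $mX-k$ shows. Better estimates would therefore improve the value of $\delta$, but they would not allow $\Lambda$ to exceed a fixed power of $\log m$. Going beyond Corollary~\ref{cor:count} requires a further idea.
\end{remark}

\end{document}
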